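\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\large\bf OCCUPATION TIME LARGE DEVIATIONS AND PERSISTENCE\\[1mm]
OF THE VOTER MODEL IN LOW AND CRITICAL DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue.5cm

\noindent
We prove sample path large deviation principles for the occupation time of a site in the voter model on $\Z^d$ (nearest neighbour interaction, Bernoulli initial state of density $\rho$) for $d=2,3,4$, where the speeds are $\log T$, $T^{1/2}$ and $T/\log T$. Bramson, Cox and Griffeath (1988) and Maillard and Mountford (2009) found these speeds, but not the rate functions. In the critical dimension $d=4$ the rate function is explicit and local in time: holding opinion $1$ for a fraction $y$ of the time costs $\frac{\pi^2}{4\gamma_4}(\arcsin\sqrt y-\arcsin\sqrt\rho)^2$, where $\gamma_4$ is the escape probability of simple random walk. For $d=2,3$ the rate function is the value of a convex control problem for the heat equation. For $d=3,4$ we also determine the exact exponential rate of the probability that a voter never changes opinion.

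\section{Introduction}

We consider the voter model on $\Z^d$. Each site holds an opinion, $0$ or $1$, and at rate $1$ it adopts the opinion of a uniformly chosen nearest neighbour. Let $\eta_s(x)$ be the opinion of $x$ at time $s$. The initial opinions are independent and equal to $1$ with probability $\rho\in(0,1)$. The rescaled occupation time process of the origin is
\begin{equation}
X_T(t)=\frac1T\int_0^{Tt}\eta_s(0)\,ds,\quad 0\le t\le1,\qquad\text{and we put}\quad A_T=X_T(1).
\end{equation}

Cox and Griffeath (1983) proved that for $d\ge2$ the fraction $A_T$ tends to $\rho$ and has Gaussian fluctuations. Its large deviations depend strongly on the dimension. Let
\begin{equation}\label{speed}
b_T=\log T\quad(d=2),\qquad b_T=T^{1/2}\quad(d=3),\qquad b_T=T/\log T\quad(d=4).
\end{equation}
Bramson et al (1988) showed that, for $\rho<y<1$, the quantity $-\log P(A_T\ge y)$ is of order $T$ if $d\ge5$, of order $b_T$ if $d=3,4$, and between $\log T$ and $\log^2T$ if $d=2$. Maillard and Mountford (2009) proved that for $d=2$ the order is $\log T$ when $y<1$, and $\log^2T$ when $y=1$. The event $\{A_T=1\}$ is called {\it persistence} in the physics literature, where it was studied by nonrigorous methods (Ben-Naim et al, 1996, Howard and Godr\`eche, 1998). The rigorous results are upper and lower bounds with different constants. To our knowledge the existence of $\lim b_T^{-1}\log P(A_T\ge y)$ has remained open in each of the dimensions $2,3,4$. For the symmetric exclusion process the corresponding problem was solved by Landim (1992) and Chang et al (2004).

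In this paper we prove a large deviation principle for the process $X_T$, with speed $b_T$, in the {\it low dimensions} $d=2,3$ and in the {\it critical dimension} $d=4$. In low dimensions a deviation is produced by changing the density of opinions at distances of order $\sqrt T$, and the rate function has memory. In the critical dimension all scales between $1$ and $\sqrt T$ contribute, and the rate function can be computed in closed form. Persistence is not covered by the lower bound of a large deviation principle, and we treat it by a further argument for $d=3,4$. For $d=4$ the result is
\begin{equation}\label{intro}
P(A_T=1)=\exp\Big\{-\Big(\frac{\pi^2}{4\gamma_4}\big(\arccos\sqrt\rho\,\big)^2+o(1)\Big)\frac T{\log T}\Big\}.
\end{equation}

The starting point is the method used by Bojdecki et al (2007) for occupation times of branching systems. They regard the system as a space-time random field and compute its Laplace functional. The main term of the exponent is the integral of a power of the function $h$ obtained by integrating the semigroup of the motion, applied to the test function, over time. In the critical dimension this integral diverges logarithmically. That computation rests on a closed nonlinear equation which comes from the branching property, as do the large deviation results for branching systems of Iscoe and Lee (1993) and Deuschel and Rosen (1998). The voter model has no branching property. We show that, after a quadratic corrector is added, the same function $h$ gives a substitute for the Laplace formula with an error $e^{o(b_T)}$; see (\ref{laplace}). The branching rate is replaced by a multiple of $u(1-u)$, where $u$ is the local density.

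Several other ingredients have known origins. Exponential martingales for the upper bound and a tilted dynamics for the lower bound form the scheme of Kipnis et al (1989), and correctors are a standard device (Feng and Kurtz, 2006). The logarithmic radial variable is used by Chang et al (2004). The relation between the flip rate and $u(1-u)$ is known for typical behaviour (Presutti and Spohn, 1983, Mueller and Tribe, 1995, Cox et al, 2013); here it is needed on the exponential scale. Bounding persistence through the number of ancestors goes back to Bramson et al (1988), and the negative correlation of coalescing walks to Arratia (1981) and van den Berg and Kesten (2002).

The theorems are stated in Section 2 and proved in Section 3. Section 4 discusses their meaning and the cases that we leave open.

\section{Results}

We write $\la\varphi,\zeta\ra=\sum_x\varphi(x)\zeta(x)$ for functions on $\Z^d$, and $\|\cdot\|_p$ for $\ell^p$ or $L^p$ norms. The rate $1$ simple random walk has generator $\Delta$, transition function $p_s$ and semigroup $\T_s$. Let $G_s=\int_0^sp_r\,dr$. For $d\ge3$ let $G=G_\infty$ and $\gamma_d=1/G(0)$, the probability of no return. On $\R^d$, $g_t$ is the centred Gaussian density with covariance $(t/d)\,{\rm Id}$, and $S_t\varphi=g_t*\varphi$. Finally,
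$$V(u)=u(1-u).$$

\begin{definition}{\rm
Let $\A$ be the set of measurable functions $a:[0,1]\to[0,1]$, with the weak$^*$ topology of $L^\infty$, and let $a_T(t)=\eta_{Tt}(0)$. We say that $a_T$ satisfies the large deviation principle (LDP) with speed $b_T$ and rate $\I$ if $\I$ is lower semicontinuous,
$$\limsup_{T\to\infty}\frac{\log P(a_T\in F)}{b_T}\le-\inf_F\I\qquad\text{and}\qquad
\liminf_{T\to\infty}\frac{\log P(a_T\in O)}{b_T}\ge-\inf_O\I$$
for all closed $F\subset\A$ and open $O\subset\A$.}
\end{definition}

The space $\A$ is compact and metrizable, and $a\mapsto\int_0^\cdot a$ embeds it in $C[0,1]$. So this is an LDP for $X_T$ in the uniform topology.

Define a domain $D$, an operator $\K$ on $L^2([0,1]\times D)$ and a constant $\kappa$ by
\begin{align*}
&D=\R^d,&&\K f(t,z)=\int_0^tS_{t-s}f(s,\cdot)(z)\,ds,&&\kappa=\pi\ \ (d=2),\quad\kappa=\gamma_3\ \ (d=3),\\
&D=(0,1),&&\K f(t,z)=\int_z^1f(t,z')\,dz',&&\kappa=4\gamma_4/\pi^2\ \ (d=4).
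\end{align*}
In each case $f\mapsto\K f(\cdot,0)$ is a bounded operator into $L^2[0,1]$. For $d=2,3$ this holds because $\|g_s\|_2=Cs^{-d/4}$ is integrable at $0$. Put $u_f=\rho+\K f$ and
\begin{equation}
J(f)=\frac1{4\kappa}\int_0^1\!\!\int_D\frac{f^2}{V(u_f)}\,dz\,dt
\end{equation}
if $0\le u_f\le1$ a.e.\ (with $0/0=0$), and $J(f)=\infty$ otherwise. Let
\begin{equation}
\I(a)=\inf\{J(f):u_f(\cdot,0)=a\},\qquad I(y)=\inf\Big\{\I(a):\int_0^1a(t)\,dt=y\Big\}.
\end{equation}

\begin{theorem}\label{main}
Let $d\in\{2,3,4\}$ and let $b_T$ be given by (\ref{speed}).

\noindent
(a) $a_T$ satisfies the LDP with speed $b_T$ and rate $\I$. Consequently $A_T$ satisfies the LDP on $[0,1]$ with speed $b_T$ and rate $I$.

\noindent
(b) If $d=4$, then
\begin{equation}\label{arcsin}
I(y)=\frac{\pi^2}{4\gamma_4}\big(\arcsin\sqrt y-\arcsin\sqrt\rho\,\big)^2,\qquad \I(a)=\int_0^1I(a(t))\,dt.
\end{equation}
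\end{theorem}

\begin{remarks}{\rm
(1) For $d=2,3$, $u_f$ solves $\partial_tu=\frac1{2d}\nabla^2u+f$ with $u(0,\cdot)=\rho$. Thus $\I(a)$ is the least cost of forcing the heat equation so that its solution equals $a$ at the origin.

\noindent
(2) The rate function of Chang et al (2004) for planar exclusion is also the square of a difference of arcsines. There it appears in the dimension where $G$ itself diverges logarithmically, and here in the dimension where $\sum_xG(x)^2$ does.}
\end{remarks}

The next proposition shows that the rate is nondegenerate, and that the two low dimensions behave differently near $y=1$. The behaviour near $y=0$ follows by exchanging the opinions.

\begin{proposition}\label{prop}
$I$ is convex, is finite on $(0,1)$ and vanishes only at $\rho$. In particular
$$\lim_{T\to\infty}b_T^{-1}\log P(A_T\ge y)=-I(y)\in(-\infty,0),\qquad\rho<y<1.$$
If $d=3$, then $I(1)<\infty$. If $d=2$, then $I(1-\delta)/\log(1/\delta)$ stays between two positive constants as $\delta\to0$.
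\end{proposition}

\begin{theorem}\label{pers}
If $d=3$ or $d=4$, then
$$\lim_{T\to\infty}b_T^{-1}\log P\big(\eta_s(0)=1\text{ for all }0\le s\le T\big)=-I(1).$$
In particular (\ref{intro}) holds for $d=4$.
\end{theorem}

\section{Proofs}

We use the following classical facts on simple random walk (see Lawler and Limic, 2010). With $\nabla$ denoting nearest neighbour differences,
\begin{equation}\label{heat}
|\nabla^kp_s(x)|\le C(1+s)^{-(d+k)/2}\Big(1+\frac{|x|}{\sqrt{1+s}}\Big)^{-6},\qquad k=0,1,2,
\end{equation}
as one sees by integrating by parts in the Fourier formula. The local limit theorem holds with limit $g_t$. If $d=4$, then $G(x)\sim2/(\pi^2|x|^2)$. If $d=2$, then $p_s(0)\sim1/(\pi s)$, and two independent walks started at neighbouring sites fail to meet by time $s$ with probability at most $C/\log(2+s)$.

Let $\eta^x$ be $\eta$ with the opinion at $x$ flipped, $\delta_xF(\eta)=F(\eta^x)-F(\eta)$ and $\sigma_x=1-2\eta(x)$. Let $c_x=c_x(\eta)\in[0,1]$ be the fraction of neighbours of $x$ that disagree with $x$. The generator is $L=\sum_xc_x\delta_x$, and $\sigma_xc_x=\Delta\eta(x)$. If $F_s$ is bounded, is $C^1$ in $s$ and has uniformly summable increments $\delta_xF_s$, then
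\begin{equation}\label{expmart}
\exp\Big\{F_t(\eta_t)-F_0(\eta_0)-\int_0^t\Big[(\partial_s+L)F_s+\sum_xc_x\big(e^{\delta_xF_s}-1-\delta_xF_s\big)\Big](\eta_s)\,ds\Big\}
\end{equation}
is a martingale.

We fix an intermediate time scale $\tau$ and the associated local density $\bar\eta$:
$$\tau=T(\log T)^{-10}\ \ (d=2),\qquad\tau=(\log T)^{1/2}\ \ (d=3,4),\qquad\bar\eta=\T_\tau\eta,\qquad\gamma=1/G_{2\tau}(0).$$
Then $\gamma\sim\pi/\log T$ if $d=2$, and $\gamma\to\gamma_d$ if $d=3,4$. All limits are taken as $T\to\infty$, and $T$ is assumed large. The following lemma is used in both halves of the proof. It says that the flip rate differs from $2\gamma V(\bar\eta)$ by a small spatial averaging and by a term in the range of $L$.

\begin{lemma}\label{corr}
Let $W(y)=W(\eta)(y)=\int_0^\tau V(\T_r\eta(y))\,dr$ and $q(x)=2\gamma\int_0^\tau p_r(x)^2dr$. Then $0\le W\le\tau$, $|\delta_xW(y)|\le G_\tau(x-y)$, and
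\begin{equation}\label{ident}
2\gamma LW=2\gamma V(\bar\eta)-q*c.
\end{equation}
Moreover, $\|\varphi-q*\varphi\|_1\le C\sqrt\tau\,\|\nabla\varphi\|_1$ for all $\varphi\in\ell^1$.
\end{lemma}

\noindent{\bf Proof.}
The bounds on $W$ hold since $0\le V\le1$ and $|V'|\le1$ on $[0,1]$. Let $m=\T_r\eta(y)$. From $V(m+\delta)-V(m)=(1-2m)\delta-\delta^2$ we get
$$LV(m)=(1-2m)\T_r\Delta\eta(y)-\sum_xp_r(y-x)^2c_x=\partial_rV(m)-\sum_xp_r(y-x)^2c_x.$$
Integrating over $r\in[0,\tau]$ and using $V(\eta(y))=0$ gives (\ref{ident}). Since $\sum_xp_r(x)^2=p_{2r}(0)$, $q$ is a symmetric probability kernel. Also $\sum_x|x|p_r(x)^2\le\sqrt r\,p_r(0)\le C\sqrt r\,p_{2r}(0)$. Hence $\sum_x|x|q(x)\le C\sqrt\tau$, which gives the last assertion.
\hfill$\Box$

\medskip
The macroscopic coordinate of a site $x$ is
$$z(x)=x/\sqrt T\quad(d=2,3),\qquad z(x)=2\log|x|/\log T\quad(d=4).$$
For $d=4$, functions with compact support in $D$ are extended by zero, and $u_f(t,\cdot)$ is extended as a constant on $[-\infty,0]$ and on $[1,\infty)$. Let $[x]$ be the lattice point nearest to $x$. For $d=4$ let $M_z\zeta$ be the mean of $\zeta([x])$ over the sphere $|x|=T^{z/2}$. By polar coordinates, for $\varphi\in C_c(0,1)$ and uniformly in $\zeta:\Z^4\to[-1,1]$,
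\begin{equation}\label{polar}
\sum_x\frac{\varphi(z(x))\,\zeta(x)}{\pi^2|x|^4\log T}=\int_0^1\varphi(z)M_z\zeta\,dz+o(1).
\end{equation}
Our space-time random field is
$$u_T(t,z)=\bar\eta_{Tt}([\sqrt Tz])\quad(d=2,3),\qquad u_T(t,z)=M_z\bar\eta_{Tt}\quad(d=4).$$
It takes values in the weak$^*$ compact space $\mathcal U$ of measurable functions $[0,1]\times D\to[0,1]$.

\bigskip\noindent
{\bf Proof of Theorem \ref{main}.}

\step{Step 1. The Laplace functional.}
Fix $\theta\in C^1[0,1]$ and $\psi\in C^1_c([0,1]\times D)$. For $0\le s\le T$ put
$$\mu_s(x)=\theta(s/T)1_{\{x=0\}}+\psi(s/T,z(x))\times\begin{cases}T^{-d/2},&d=2,3,\\ (\pi^2|x|^4\log T)^{-1},&d=4,\end{cases}$$
and
\begin{equation}\label{h}
h_s=\frac{b_T}T\int_0^{T-s}\T_r\mu_{s+r}\,dr.
\end{equation}
Then $h_T=0$ and $\partial_sh+\Delta h=-(b_T/T)\mu$. We claim that
\begin{equation}\label{laplace}
E\exp\Big\{\int_0^T\Big[\frac{b_T}T\la\mu_s,\eta_s-\rho\ra-\gamma\la h_s^2,V(\bar\eta_s)\ra\Big]ds\Big\}\le e^{o(b_T)}.
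\end{equation}

There is a function $\bar\mu$ with $\|\bar\mu\|_1\le C$ and $|\mu_s|+T|\partial_s\mu_s|\le\bar\mu$. Thus $|h_s|\le(b_T/T)\,G_T*\bar\mu$ and
$$\|\nabla h_s\|_2\le\frac{Cb_T}T\int_0^T\|\nabla p_r\|_2\,dr,\qquad\int_0^T\|\partial_sh_s\|_2\,ds\le\frac{Cb_T}T\int_0^T\|p_r\|_2\,dr.$$
Using (\ref{heat}) and $\|G_T\|_2^2\le\int_0^{2T}rp_r(0)\,dr$ we obtain the following bounds, up to constants.
$$\begin{array}{c|ccc}
&\|h\|_\infty\text{ and }\|\nabla h_s\|_2&\|h_s\|_2&\int_0^T\|\partial_sh_s\|_2\,ds\\[1mm]\hline
d=2&T^{-1}\log^2T&T^{-1/2}\log T&T^{-1/2}\log T\\
d=3&T^{-1/2}&T^{-1/4}&T^{-1/4}\\
d=4&(\log T)^{-1}&(\log T)^{-1/2}&1
\end{array}$$
In particular $\tau\|h\|_\infty\to0$.

We apply (\ref{expmart}) to
$$F_s(\eta)=\la h_s,\eta-\rho\ra+\gamma\la h_s^2,W(\eta)\ra.$$
By (\ref{ident}),
$$(\partial_s+L)F_s=-\frac{b_T}T\la\mu_s,\eta-\rho\ra+\gamma\la h_s^2,V(\bar\eta)\ra-\frac12\la q*h_s^2,c\ra+\gamma\la\partial_s(h_s^2),W\ra.$$
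Next, $|\delta_xF_s-\sigma_xh_s(x)|\le\gamma\,G_\tau*h_s^2(x)$. Since $\|G_\tau\|_1=\tau$, the right side has $\ell^2$ norm at most $C\tau\|h\|_\infty\|h_s\|_2$ and supremum at most $C\tau\|h\|_\infty^2$. Therefore
$$\sum_xc_x\big(e^{\delta_xF_s}-1-\delta_xF_s\big)=\frac12\la h_s^2,c\ra+O\big(\tau\|h\|_\infty\|h_s\|_2^2\big).$$
By Lemma \ref{corr}, the two terms containing $c$ cancel up to $C\sqrt\tau\,\|h_s\|_2\|\nabla h_s\|_2$. So the exponent in (\ref{expmart}) at time $T$ equals the exponent in (\ref{laplace}), minus $\la h_0,\eta_0-\rho\ra$, up to an error bounded by a multiple of the deterministic quantity
$$R=\tau\|h_0\|_2^2+\int_0^T\|h_s\|_2\Big(\tau\|h\|_\infty\|h_s\|_2+\sqrt\tau\,\|\nabla h_s\|_2+\tau\|\partial_sh_s\|_2\Big)ds.$$
The martingale has mean $1$ given $\eta_0$, and $Ee^{\la h_0,\eta_0-\rho\ra}\le e^{\|h_0\|_2^2/8}$ by Hoeffding's lemma. Hence the left side of (\ref{laplace}) is at most $e^{CR}$. By the table, $R$ is $O((\log T)^{-2})$, $O(\tau T^{1/4})$ and $O(T(\log T)^{-5/4})$ for $d=2,3,4$ respectively. This proves (\ref{laplace}).

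\step{Step 2. The limit of the exponent.}
Let $H\in L^2([0,1]\times D)$ be defined by
\begin{equation}\label{adj}
\iint Hf=\int\theta\,\K f(\cdot,0)+\iint\psi\,\K f,\qquad f\in L^2.
\end{equation}
Explicitly, $H(t,\cdot)=\int_t^1[\theta(s)g_{s-t}+S_{s-t}\psi(s,\cdot)]\,ds$ if $d=2,3$, and $H(t,z)=\theta(t)+\int_0^z\psi(t,z')\,dz'$ if $d=4$. For $(a,u)\in\A\times\mathcal U$ put
$$\Gamma(a,u)=\int\theta\,(a-\rho)+\iint\psi\,(u-\rho),\qquad\Lambda_{\theta,\psi}(a,u)=\Gamma(a,u)-\kappa\iint H^2V(u).$$
We show that, uniformly over all trajectories, the exponent in (\ref{laplace}) is at least
\begin{equation}\label{expo}
b_T\big(\Lambda_{\theta,\psi}(a_T,u_T)-o(1)\big).
\end{equation}
The part of $\mu_s$ that comes from $\psi$ changes by $o(1)$ in $\ell^1$ when $\T_\tau$ is applied to it. So, by Riemann sums or by (\ref{polar}), the linear term is $b_T(\Gamma(a_T,u_T)+o(1))$. It remains to consider the quadratic term.

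Let $d=2,3$. By the local limit theorem and (\ref{heat}), $T^{d/2}p_{Ts}([\sqrt T\,\cdot])\to g_s$ in $L^2(\R^d)$, with norms bounded by $Cs^{-d/4}$. By dominated convergence, $T^{d/2}b_T^{-1}h_{Tt}([\sqrt Tz])\to H(t,z)$ in $L^2([0,1]\times\R^d)$. Since $\gamma b_TT^{1-d/2}\to\kappa$, the quadratic term is $b_T(\kappa\iint H^2V(u_T)+o(1))$.

Let $d=4$. Here $\bar\mu$ can be taken supported in $|y|\le\sqrt T$, with $\bar\mu(y)\le C(|y|^4\log T)^{-1}$ for $y\ne0$. Then (\ref{heat}) gives
$$|h_s(x)|\le C(\log T)^{-1}\min\{(1+|x|)^{-2},\,T|x|^{-4}\}.$$
So the pairs $(s,x)$ with $s>(1-\eps)T$ or $z(x)\notin[\eps,1-\eps]$ contribute at most $(C\eps+o(1))b_T$. Consider the other pairs. Times $r>T^{1-\eps/2}$ contribute $o(|x|^{-2})$ both to the integral in (\ref{h}) and to $G*\mu_s(x)$. For smaller $r$, replacing $\mu_{s+r}$ by $\mu_s$ costs $O(T^{-\eps/2}|x|^{-2})$. In the sum $G*\mu_s(x)$, the points with $|y|>|x|/\log T$ contribute $O(|x|^{-2}\log\log T/\log T)$, and for the others $G(x-y)\sim G(x)$. Therefore, uniformly,
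$$h_s(x)=\frac2{\pi^2|x|^2\log T}\big(H(s/T,z(x))+o(1)\big).$$
By (\ref{polar}) and the inequality $M_zV(\bar\eta)\le V(M_z\bar\eta)$, and letting $\eps\to0$, the quadratic term is at most $b_T(\kappa\iint H^2V(u_T)+o(1))$. This proves (\ref{expo}).

\step{Step 3. The upper bound.}
We first check that
\begin{equation}\label{dual}
B:=\sup_{\theta,\psi}\Lambda_{\theta,\psi}(a,u)\ge\I(a)\qquad\text{for all }(a,u).
\end{equation}
Suppose $B<\infty$. Multiplying $(\theta,\psi)$ by scalars gives $\Gamma(a,u)^2\le4\kappa B\iint H^2V(u)$. So $\Gamma(a,u)$ is a bounded linear functional of $H$ in $L^2(V(u)\,dz\,dt)$. By the Riesz theorem it equals $\iint Hf$, where $f=kV(u)$ and $\iint k^2V(u)\le4\kappa B$. Then $f\in L^2$, and (\ref{adj}) shows that $u=u_f$ and $a=u_f(\cdot,0)$. As $J(f)\le B$, (\ref{dual}) follows.

Each $\Lambda_{\theta,\psi}$ is lower semicontinuous on $\A\times\mathcal U$, because $V(u')\le V(u)+(1-2u)(u'-u)$ and $H^2\in L^1$. Fix $a$ and a number $m<\I(a)$. By (\ref{dual}), for every $u$ there are $\theta,\psi$ and a neighbourhood of $(a,u)$ on which $\Lambda_{\theta,\psi}>m$. By (\ref{laplace}), (\ref{expo}) and Chebyshev's inequality, $(a_T,u_T)$ lies in this neighbourhood with probability at most $e^{-(m-o(1))b_T}$. Since $\mathcal U$ is compact, $a$ has a neighbourhood $O$ with
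\begin{equation}\label{upper}
\limsup b_T^{-1}\log P(a_T\in O)\le-m.
\end{equation}

\step{Step 4. Part (b) and regular controls.}
The function $(f,w)\mapsto f^2/w$ is convex and decreasing in $w$, and $V$ is concave. Hence $J$, $\I$ and $I$ are convex.

Let $d=4$ and $\alpha(y)=\arcsin\sqrt y$, so that $\alpha'=1/(2\sqrt V)$. If $J(f)<\infty$ and $u_f(\cdot,0)=a$, then for a.e.\ $t$,
$$\big(\alpha(a(t))-\alpha(\rho)\big)^2\le\Big(\int_0^1\frac{|f|}{2\sqrt{V(u_f)}}\,dz\Big)^2\le\frac14\int_0^1\frac{f^2}{V(u_f)}\,dz.$$
On the other hand, for $\chi$ decreasing smoothly from $\chi(0)=1$ to $\chi(1)=0$, put
\begin{equation}\label{geod}
u(t,z)=\sin^2\big(\alpha(\rho)+[\alpha(a(t))-\alpha(\rho)]\chi(z)\big),\qquad f=-\partial_zu.
\end{equation}
Then $u=u_f$ and $J(f)=\kappa^{-1}\int(\alpha(a(t))-\alpha(\rho))^2dt\int\chi'^2$. Taking $\chi(z)=1-z$ shows that $\I(a)=\kappa^{-1}\int(\alpha(a(t))-\alpha(\rho))^2dt$. The integrand is a convex function of $a(t)$, since $\I$ is convex on constant paths. Jensen's inequality now gives (\ref{arcsin}).

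Call $f$ {\it regular} if it is smooth, has compact support in $(0,1]\times D$, and $u_f$ takes values in a compact subinterval of $(0,1)$. We claim that if $\I(a)<\infty$ and $\eps>0$, then every neighbourhood of $a$ contains $u_f(\cdot,0)$ for some regular $f$ with $J(f)\le\I(a)+\eps$.

For $d=4$ use (\ref{geod}). Take $\chi$ constant near both endpoints, with $\int\chi'^2$ close to $1$. Replace $a$ by a smooth $(0,1)$-valued function which equals $\rho$ near $t=0$ and is close to $a$ in $L^1$.

For $d=2,3$ we show more:
\begin{equation}\label{dense}
\text{if }J(f)<\infty,\text{ there are regular }f_n\to f\text{ in }L^2\text{ with }\limsup J(f_n)\le J(f).
\end{equation}
Replacing $f$ by $(1-\eps)f$ does not increase $J$ and keeps $u_f$ away from $0$ and $1$. Next extend $f$ by zero to $t<0$, and convolve it with a smooth space-time approximate identity with compact support in $\{t>0\}$. Then $u_f$ is convolved with the same kernel, so it stays away from $0$ and $1$, and $J$ converges. The resulting smooth function tends to zero as $|z|\to\infty$, uniformly in $t$. A smooth cutoff at a large distance therefore changes it arbitrarily little in $L^2$ and in $L^\infty$. Since $\|\K f\|_\infty\le\|f\|_\infty$, this proves (\ref{dense}) and the claim.

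\step{Step 5. The lower bound.}
We need the following lemma, in which ${\rm Ent}$ denotes relative entropy.

\begin{lemma}\label{tilt}
Let $f$ be regular. There are laws $Q=Q_T$ for $(\eta_s)_{s\le T}$ such that

(i) ${\rm Ent}(Q|P)\le b_T(J(f)+o(1))$,

(ii) $\sup_{s\le T,\,x\in\Z^d}E_Q|\bar\eta_s(x)-u_f(s/T,z(x))|\to0$,

(iii) $a_T\to u_f(\cdot,0)$ in $Q$-probability.
\end{lemma}

If $O$ is an open set containing $u_f(\cdot,0)$, then the entropy inequality
$$\log P(a_T\in O)\ge-\frac{{\rm Ent}(Q|P)+\log2}{Q(a_T\in O)}$$
gives $\liminf b_T^{-1}\log P(a_T\in O)\ge-J(f)$. By Step 4, this lower limit is at least $-\I(a)$ for every $a\in O$. Together with (\ref{upper}), this shows that $\I$ is lower semicontinuous. Since $\A$ is compact, (\ref{upper}) also yields the upper bound for closed sets. The LDP for $A_T$ follows by contraction.
\hfill$\Box$

\bigskip\noindent
{\bf Proof of Lemma \ref{tilt}.}

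\step{The tilted dynamics.}
Put $f^T_s(x)=f(s/T,z(x))/T$ if $d=2,3$, and $f^T_s(x)=f(s/T,z(x))/(2|x|^2\log T)$ if $d=4$. Let
$$v_s=\rho+\int_0^s\T_rf^T_{s-r}\,dr.$$
For suitable $C$ and $\eps_0>0$, depending on $f$, we have $|f^T|+\lambda|\nabla f^T|+T|\partial_sf^T|\le C\bar f$, where
\begin{align*}
&\bar f(x)=T^{-1}1_{\{|x|\le C\sqrt T\}},&&\lambda(x)=\sqrt T&&(d=2,3),\\
&\bar f(x)=(|x|^2\log T)^{-1}1_{\{T^{\eps_0}\le|x|\le T^{1/2-\eps_0}\}},&&\lambda(x)=1+|x|&&(d=4).
\end{align*}
In all cases $G_{2T}*\bar f\le C$, so $|\partial_sv|\le C/T$. Also $|\nabla v|\le G_T*\sup_s|\nabla f_s^T|$, which is at most $C/\lambda$ if $d=2,3$ and at most $C/(\lambda\log T)$ if $d=4$. We have, uniformly,
\begin{equation}\label{vu}
v_s(x)=u_f(s/T,z(x))+o(1).
\end{equation}
For $d=2,3$ this follows from the central limit theorem. For $d=4$, times $r>T^{1-\eps_0}$ contribute at most $CT^{\eps_0-1}\|\bar f\|_1\to0$, and for smaller $r$ we may replace $f^T_{s-r}$ by $f^T_s$. So $v_s=\rho+G*f^T_s+o(1)$. In $G*f_s^T(x)$, the points with $|y|\le(1+|x|)\log T$ contribute $O(\log\log T/\log T)$. For the others $G(x-y)\sim2/(\pi^2|y|^2)$, and (\ref{polar}) gives (\ref{vu}).

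In particular $v$ stays away from $0$ and $1$. In this proof we put
$$h=\frac{f^T}{2\gamma V(v)},\qquad\text{so that}\qquad|h|+\lambda|\nabla h|+T|\partial_sh|\le C\bar f/\gamma.$$
Let $\epsilon_T=\|\bar f\|_\infty/\gamma$. Then $\|h\|_\infty\le C\epsilon_T$ and $\tau\epsilon_T\log T\to0$. Let $Q$ be the law of the process with the same initial distribution and with flip rates $c_xe^{\sigma_xh_s(x)}$. Only finitely many sites are affected, and Girsanov's formula gives
\begin{equation}\label{ent}
{\rm Ent}(Q|P)=E_Q\int_0^T\sum_xc_x\big(\sigma_xh\,e^{\sigma_xh}-e^{\sigma_xh}+1\big)ds\le\frac{1+o(1)}2\,E_Q\int_0^T\la h_s^2,c\ra\,ds.
\end{equation}

\step{Replacement of the flip rates.}
Let $\varphi_r\in\ell^1$ be $C^1$ in $r\in[0,s]$. Apply Dynkin's formula under $Q$ to $2\gamma\la\varphi_r,W(\eta_r)\ra$, and use (\ref{ident}). By Lemma \ref{corr}, the change of rates contributes at most $C\epsilon_T\tau\|\varphi_r\|_1$ to the drift, and the martingale part has variance at most $C\tau^2\int\|\varphi_r\|_2^2\,dr$. Hence
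\begin{equation}\label{repl}
E_Q\Big|\int_0^s\la\varphi_r,c(\eta_r)-2\gamma V(\bar\eta_r)\ra\,dr\Big|\le C\mathcal E(\varphi),
\end{equation}
where
$$\mathcal E(\varphi)=\sqrt\tau\int_0^s\|\nabla\varphi_r\|_1dr+\tau\Big[\sup_r\|\varphi_r\|_1+\int_0^s\big(\|\partial_r\varphi_r\|_1+\epsilon_T\|\varphi_r\|_1\big)dr+\Big(\int_0^s\|\varphi_r\|_2^2dr\Big)^{1/2}\Big].$$
We use this for two functions.

For $\varphi=h^2$ we have $T\|\bar f/\gamma\|_2^2\le Cb_T/\gamma$. With $\lambda_0$ the minimum of $\lambda$ on the support of $\bar f$, it follows that
\begin{equation}\label{E1}
\mathcal E(h^2)\le C\frac{b_T}\gamma\Big(\frac{\sqrt\tau}{\lambda_0}+\frac\tau T+\tau\epsilon_T\Big)=o(b_T).
\end{equation}

For $\varphi_r(y)=p_{s-r+\tau}(x-y)h_r(y)$ we have $\int\|\varphi_r\|_1dr\le C/\gamma$, and by (\ref{heat}) the square bracket is at most $C\epsilon_T\log T$. If $d=2,3$, then $\int\|\nabla\varphi_r\|_1dr\le C\epsilon_T\sqrt T$. If $d=4$, this integral is at most
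$$\frac C{\log T}\sum_y\Big[\frac1{(1+|x-y|)^3(1+|y|)^2}+\frac1{(1+|x-y|)^2(1+|y|)^3}\Big]\le\frac C{\log T}.$$
In all cases $\mathcal E(\varphi)\to0$, uniformly in $s$ and $x$.

\step{Proof of (ii).}
Dynkin's formula for $r\mapsto\T_{s-r+\tau}\eta_r(x)$, with the second function $\varphi$ above, gives
\begin{equation}\label{mild}
\bar\eta_s(x)=\T_{s+\tau}\eta_0(x)+\int_0^s\la\varphi_r,c(\eta_r)\ra\,dr+O(\epsilon_T/\gamma)+N.
\end{equation}
Here $N$ is the terminal value of a martingale, and
$$E_QN^2\le C\int_0^sp_{2(s-r+\tau)}(0)\sup_yE_Qc_y(\eta_r)\,dr.$$
The first term in (\ref{mild}) has mean $\rho$ and variance at most $p_{2\tau}(0)\to0$. If $d\ge3$, then $E_QN^2\le C\tau^{-1/2}\to0$.

For $d=2$ we need a bound on the mean flip rate. The function $d_r(x,y)=Q(\eta_r(x)\ne\eta_r(y))$ vanishes on the diagonal. Off the diagonal it satisfies $\partial_rd_r=(\Delta_x+\Delta_y)d_r+O(\epsilon_T)$. Apply Duhamel's formula over a time interval of length $r\wedge\tau$, for two walks killed when they meet. This gives
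$$E_Qc_y(\eta_r)\le\frac C{\log(2+r\wedge\tau)}+C\tau\epsilon_T\le\frac{C'}{\log(2+r\wedge\tau)}.$$
Splitting the integral at $r=\sqrt\tau$, we get $E_QN^2\le C\tau^{-1/2}+C\log(2T/\tau)/\log\tau\to0$.

By the definition of $h$,
$$\T_\tau v_s(x)=\rho+\int_0^s\la\varphi_r,2\gamma V(v_r)\ra\,dr,$$
and $\|\T_\tau v_s-v_s\|_\infty\le C\sqrt\tau\,\|\nabla v_s\|_\infty\to0$. Subtract this from (\ref{mild}) and use (\ref{repl}) and $|V'|\le1$. For $e_s(x)=E_Q|\bar\eta_s(x)-v_s(x)|$ we obtain, uniformly,
\begin{equation}\label{gron}
e_s(x)\le o(1)+C_0\int_0^s\T_{s-r+\tau}(\bar fe_r)(x)\,dr.
\end{equation}
If $d=2,3$, then $\bar f\le1/T$, and Gronwall's lemma gives $\sup e\to0$.

If $d=4$, let $\bar e=\sup_se_s$ and $\varpi(x)=(1+|x|)^{-m/\log T}$, with $m$ fixed. Splitting the sum at $|y|=2(1+|x|)$ gives
$$G*(\bar f\varpi)(x)\le C\Big(\frac1{\log T}+\frac1m\Big)\varpi(x).$$
Choose $m$ so that $C_0G*(\bar f\varpi)\le\varpi/2$ for large $T$. On the support of $\bar f$ we have $\varpi\ge e^{-m}$. So, by (\ref{gron}), the maximum $e^*$ of $\bar e/\varpi$ on this support satisfies $e^*\le e^mo(1)+e^*/2$. Thus $e^*\to0$, and (\ref{gron}) gives $\sup e\to0$ on all of $\Z^4$. With (\ref{vu}), this proves (ii).

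\step{Proof of (i) and (iii).}
By (\ref{repl}), (\ref{E1}), the bound $\sup e\to0$ and $\gamma\int\|h_s\|_2^2ds\le Cb_T$,
$$\frac12E_Q\int_0^T\la h_s^2,c\ra\,ds=\frac1{4\gamma}\int_0^T\sum_x\frac{f^T_s(x)^2}{V(v_s(x))}\,ds+o(b_T)=b_T(J(f)+o(1)).$$
The last step uses (\ref{vu}), and Riemann sums or (\ref{polar}). With (\ref{ent}) this is (i).

Finally, $\Delta G_\tau=p_\tau-1_{\{0\}}$. Dynkin's formula for $\la G_\tau,\eta_r\ra$ therefore gives, for $s\le T$,
$$E_Q\Big|\int_0^s(\eta_r(0)-\bar\eta_r(0))\,dr\Big|\le C\big(\tau+T\tau\epsilon_T+\sqrt T\,\|G_\tau\|_2\big)=o(T).$$
Combined with (ii) at $x=0$, this proves (iii).
\hfill$\Box$

\bigskip\noindent
{\bf Proof of Proposition \ref{prop}.}
Convexity was shown in Step 4, and $I(\rho)=0$. Since $V\le1/4$, we have $\|f\|_2^2\le\kappa J(f)$. Hence $(y-\rho)^2\le CI(y)$. For $d=4$ finiteness follows from (\ref{arcsin}).

Let $d=2,3$. Take smooth $[0,1]$-valued functions $\chi$ and $\varphi$, with $\chi=0$ on $[0,\frac12]$, $\chi=1$ on $[1,\infty)$, $\varphi$ compactly supported in $\R^d$ and $\varphi(0)=1$. Put
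$$w=1-\chi(t/\delta)\varphi(z/\sqrt t),\qquad u=1-(1-\rho)w^4,\qquad f=\partial_tu-\tfrac1{2d}\nabla^2u.$$
Then $u=u_f$, and $u(t,0)=1$ for $t\ge\delta$. Moreover $V(u)\ge\rho(1-\rho)w^4$ and $|f|\le Cw^2/t$, and $f$ is supported in $\{t\ge\delta/2,\ |z|\le C\sqrt t\}$. As $I$ is nondecreasing on $[\rho,1]$, for small $\delta$ we get
$$I(1-\delta)\le J(f)\le C\int_{\delta/2}^1t^{d/2-2}\,dt.$$
This bound and its analogue near $0$ show that $I$ is finite on $(0,1)$. So $I$ is continuous there, which gives the stated limit. The bound also gives the upper estimate for $d=2$ and, by lower semicontinuity, $I(1)<\infty$ for $d=3$.

Let $d=2$ and $a=u_f(\cdot,0)$. Then $|a(t)-\rho|\le C\int_0^t(t-s)^{-1/2}\|f(s,\cdot)\|_2\,ds$. The kernel $t^{-1/2}(t-s)^{-1/2}1_{\{s<t\}}$ is homogeneous of degree $-1$, and $\int_0^1(1-s)^{-1/2}s^{-1/2}ds<\infty$. So it is bounded on $L^2(0,\infty)$ (Hardy et al, 1952, Theorem 319), and
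$$\int_0^1(a(t)-\rho)^2\,\frac{dt}t\le CJ(f).$$
If $\int_0^1a=1-\delta$, the inequality $(a-\rho)^2\ge(1-\rho)^2-2(1-a)$, integrated over $[\delta,1]$, shows that the left side is at least $(1-\rho)^2\log(1/\delta)-2$.
\hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem \ref{pers}.}
Write $\Pi(t)=P(\eta_s(0)=1\text{ for all }s\le t)$. Theorem \ref{main} gives $\limsup b_T^{-1}\log\Pi(T)\le-I(1)$, so we need the lower bound.

We use the inequality of Harris (1977); see Liggett (1985), Section II.2. For a monotone Feller process that jumps only between comparable states, started from a product measure or a fixed state, bounded increasing functions of the states at finitely many times are positively correlated. By right continuity this extends to the events below. It applies to the voter model, also with three ordered opinions.

Tracing opinions backwards in time gives coalescing rate $1$ random walks. For $s\le t_1\le t_2$, let $\xi([t_1,t_2],s)$ be the set of positions at time $s$ of the backward walks started from $\{0\}\times[t_1,t_2]$. Put $\xi_t=\xi([0,t],0)$ and $\nu(t)=E|\xi_t|$. Then $\nu$ is nondecreasing, $1\le\nu(t)\le1+t$, and $\Pi(t)=E\rho^{|\xi_t|}$.

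\step{Step 1. Two estimates for the ancestors.}
We claim that
\begin{equation}\label{anc}
\rho^{\nu(t)}\le\Pi(t)\le e^{-(1-\rho)\nu(t)}\qquad\text{and}\qquad\nu_6(t):=E\sum_{x\in\xi_t}|x|^6\le Ct^3\nu(t),\quad t\ge1.
\end{equation}
The first inequality is Jensen's. For the second, let $B_1,B_2\subset\Z^d$ be disjoint. Start the voter model with opinion $+1$ on $B_1$, $-1$ on $B_2$ and $0$ elsewhere. The event $\{\xi_t\cap B_1=\emptyset\}$ says that the origin never holds $+1$ up to time $t$, so it is decreasing. In the same way $\{\xi_t\cap B_2=\emptyset\}$ is increasing. These events are therefore negatively correlated, and by induction $P(\xi_t\cap B=\emptyset)\le\prod_{x\in B}P(x\notin\xi_t)$ for every $B$. Taking for $B$ the set of initial zeros and averaging, we get
$$\Pi(t)\le\prod_x\big(1-(1-\rho)P(x\in\xi_t)\big)\le e^{-(1-\rho)\nu(t)}.$$
For the third, $\xi_t$ is the union of $\xi_{t/2}$ and the endpoints of walks of duration $t/2$ started from $\xi([t/2,t],t/2)$. The latter set has the law of $\xi_{t/2}$ and is independent of the steps of these walks. Using $|y+y'|^6\le\frac32|y|^6+C|y'|^6$, we get $\nu_6(t)\le\frac52\nu_6(t/2)+Ct^3\nu(t)$ for $t\ge1$. Since $\frac52<2^3$ and $\nu_6$ is bounded on $[0,2]$, iteration proves the claim.

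\step{Step 2. Reduction to a linear functional.}
Let $\ell=\ell(T)$ satisfy $T^{c_0}\le\ell\le T/2$ for some $c_0>0$. Put $\omega(x)=\ell^{-d/2}(1+|x|/\sqrt\ell)^{-6}$. We show that for every regular $f$,
\begin{equation}\label{block}
-\log\Pi(T)\le b_T(J(f)+o(1))+C_1\nu(2\ell)\Big[1+\frac T\ell(\Theta_T+o(1))\Big],
\end{equation}
where $C_1$ depends only on $d$ and $\rho$, and
$$\Theta_T=\int_0^1\sum_x\omega(x)\big(1-u_f(t,z(x))\big)\,dt.$$

Choose $s_0\in[0,\ell)$ and let $s_j=s_0+j\ell$, for those $j\ge0$ with $s_j\le T$. Let $E_j$ be the event that $\eta_s(0)=1$ throughout $[s_j+\ell,s_j+2\ell]$. Its conditional probability, given the past at time $s_j$, is $\phi(\eta_{s_j})$ for an increasing function $\phi$. If $Y\ge0$ is an increasing functional of the trajectory, then Harris' inequality, applied conditionally on that past, gives $E[1_{E_j}Y]\ge E[\phi(\eta_{s_j})Y]$. We first separate the interval $[0,2\ell]$ by Harris' inequality, and then replace the indicators one at a time. With (\ref{anc}) this gives
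\begin{equation}\label{prod}
\Pi(T)\ge\rho^{\nu(2\ell)}\,E\prod_j\phi(\eta_{s_j}).
\end{equation}

Let $\xi=\xi([\ell,2\ell],\ell/2)$ and $n(x)=P(x\in\xi)$. By (\ref{anc}),
\begin{equation}\label{nmom}
\sum_xn(x)\big(1+|x|/\sqrt\ell\,\big)^6\le C\nu(2\ell).
\end{equation}
In particular $\xi\subset\{|x|\le T\}$ with probability at least $\frac12$. The endpoints of coalescing walks can be coupled as a subset of the endpoints of independent walks. Hence $\phi(\eta)\ge E\prod_{x\in\xi}\T_{\ell/2}\eta(x)$. Suppose that $\T_{\ell/2}\eta(x)\ge\rho/2$ for all $|x|\le T$. Then Jensen's inequality, conditionally on $\xi\subset\{|x|\le T\}$, gives
\begin{equation}\label{phi}
\phi(\eta)\ge\tfrac12\exp\big\{-C\la n,1-\T_{\ell/2}\eta\ra\big\}.
\end{equation}

Let $\Omega$ be the increasing event that every $\eta_{s_j}$ satisfies this supposition. Apply (\ref{expmart}) to $F_r(\eta)=-\ell^{1/4}\T_{s-r+\ell/2}\eta(x)$, $r\le s$, for which $(\partial_r+L)F_r=0$, and apply Hoeffding's lemma to $\eta_0$. Since $d\ge3$,
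$$\log E\exp\big\{-\ell^{1/4}(\T_{\ell/2}\eta_s(x)-\rho)\big\}\le C\ell^{1/2}\Big(p_\ell(0)+\int_{\ell/2}^\infty p_{2r}(0)\,dr\Big)\le C.$$
A union bound over $j$ and $x$ gives $P(\Omega)\ge\frac12$. Let $Z=C\sum_j\la n,1-\T_{\ell/2}\eta_{s_j}\ra$. By (\ref{phi}), Harris' inequality and the variational formula for entropy,
$$E\prod_j\phi(\eta_{s_j})\ge2^{-T/\ell-1}P(\Omega)\,Ee^{-Z}\ge2^{-T/\ell-2}\exp\{-{\rm Ent}(Q|P)-E_QZ\},$$
where $Q$ is given by Lemma \ref{tilt}. By (\ref{heat}) and (\ref{nmom}), $\T_{\ell/2-\tau}n\le C\nu(2\ell)\,\omega$. So Lemma \ref{tilt}(ii) yields
$$E_Q\la n,1-\T_{\ell/2}\eta_s\ra\le C\nu(2\ell)\Big[\sum_x\omega(x)\big(1-u_f(s/T,z(x))\big)+o(1)\Big].$$
Insert these bounds in (\ref{prod}), take logarithms and average over $s_0$. Since $T/\ell=o(b_T)$, we obtain (\ref{block}).

\step{Step 3. The choice of $f$ and $\ell$.}
Let $k(T)=\sup_{3\le t\le T}\nu(t)/b_t$, which is finite. We deduce from (\ref{block}) that, for every $\eps>0$ and all large $T$,
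\begin{equation}\label{boot}
-\log\Pi(T)\le b_T\big(I(1)+\eps+\eps k(T)\big).
\end{equation}

Let $d=4$. In (\ref{geod}) take $\chi$ constant near both endpoints, say $\chi=1$ on $[0,z_0]$, with $I(1)\int\chi'^2\le I(1)+\eps/2$. Take $a$ smooth, with $\rho\le a\le1-\delta$, equal to $\rho$ near $0$ and to $1-\delta$ on $[\delta,1]$. Then $f$ is regular and $J(f)\le I(1)+\eps/2$. Put $\ell=T^{z_0/2}$. The mass of $\omega$ on $\{z(x)>z_0\}$ tends to zero, so $\Theta_T\le C\delta+o(1)$. The last term of (\ref{block}) is then at most $k(T)b_T(C\delta/z_0+o(1))$. Choosing $\delta$ small gives (\ref{boot}).

Let $d=3$ and $\ell=\delta T$. For regular $f$, $\Theta_T$ converges to
$$\Theta(\delta,f)=\int_0^1\!\!\int_{\R^3}\delta^{-3/2}\big(1+|z|/\sqrt\delta\,\big)^{-6}(1-u_f)\,dz\,dt.$$
The last term of (\ref{block}) is at most $Ck(T)b_T\big(\sqrt\delta+\Theta(\delta,f)/\sqrt\delta+o(1)\big)$. Take $f$, not necessarily regular, with $u_f(\cdot,0)=1$ and $J(f)<I(1)+\eps/2$. It suffices to prove that
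\begin{equation}\label{small}
\Theta(\delta,f)=o(\sqrt\delta)\qquad\text{as }\delta\to0.
\end{equation}
Indeed, we can then fix a small $\delta$ and use (\ref{dense}), since $\Theta(\delta,\cdot)$ is continuous on $L^2$.

Put $w=1-u_f$ and $m(r)=\int_0^1S_rw(t,\cdot)(0)\,dt\le1$. For a.e.\ $t\le1-r$,
$$0=w(t+r,0)=S_rw(t,\cdot)(0)-\int_0^rS_sf(t+r-s,\cdot)(0)\,ds.$$
Integrating in $t$ and applying the Schwarz inequality, we get
$$m(r)\le r+\int_0^rm(s)^{1/2}\beta(s)\,s^{-3/4}ds,\qquad\text{where}\quad\beta(s)^2=s^{3/2}\iint g_s(z)\frac{f^2}w\,dz\,dt.$$
The function $f^2/w\le f^2/V(u_f)$ is integrable, and $s^{3/2}g_s$ is bounded and tends to zero a.e.\ as $s\to0$. So $\beta(s)\to0$. Therefore $m^*(r)=\sup_{s\le r}m(s)$ satisfies $m^*(r)\le r+o(r^{1/4})\,m^*(r)^{1/2}$, and hence $m(r)=o(\sqrt r)$. Finally,
$$\delta^{-3/2}\big(1+|z|/\sqrt\delta\,\big)^{-6}\le C\sum_{i\ge0}2^{-3i/2}g_{2^i\delta}(z),\qquad\text{so}\qquad
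\frac{\Theta(\delta,f)}{\sqrt\delta}\le C\sum_{i\ge0}2^{-i}\,\frac{m(2^i\delta)}{\sqrt{2^i\delta}}.$$
Since $m(r)/\sqrt r$ is bounded, dominated convergence gives (\ref{small}), and with it (\ref{boot}).

\step{Step 4. Conclusion.}
Combine (\ref{boot}), for $\eps=(1-\rho)/2$, with the upper bound for $\Pi$ in (\ref{anc}). This gives $\nu(T)/b_T\le C+k(T)/2$ for all $T\ge3$, so $k$ is bounded. Letting $\eps\to0$ in (\ref{boot}) now gives $\liminf b_T^{-1}\log\Pi(T)\ge-I(1)$.
\hfill$\Box$

\section{Comments and open questions}

\subsection{Memory and the critical dimension}

For $d=2,3$ the operator $\K$ integrates over the past. A change of density at distance $\sqrt T$ takes a time of order $T$ to relax, so the cost of one part of the path depends on the other parts. For $d=4$ almost all the cost is paid on scales $T^{z/2}$ with $z<1$, which relax in a time $o(T)$, and the rate function is an integral over time. This is the large deviation counterpart of the passage from long range dependence to independent increments described by Bojdecki et al (2007). For $d=4$, $J$ has the form of the small noise action of a Wright--Fisher diffusion, with the logarithmic radius $z$ in the role of time. This explains the arcsine.

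\subsection{The density field}

For $d=2,3$, the proof of (\ref{dual}), together with (\ref{dense}) and Lemma \ref{tilt}, also gives the LDP for the field $u_T$ in $\mathcal U$. The rate is $J(f)$ at $u=u_f$, and it is infinite at all other $u$. The speed $b_T$ is much smaller than the volume $T^{d/2}$, which is why the initial state contributes nothing to the rate.

\subsection{Persistence in the plane}

Theorem \ref{pers} does not cover $d=2$, where $I(1)=\infty$. Putting $\delta=1/T$ formally in Proposition \ref{prop} reproduces the order $\log^2T$ of Maillard and Mountford (2009). We expect that $\log\Pi(T)/\log^2T$ converges to $-\frac12\lim_{\delta\to0}I(1-\delta)/\log(1/\delta)$. We have not proved that either limit exists. A proof would require (\ref{laplace}) on all time scales simultaneously.

\subsection{Other dimensions and initial states}

For $d\ge5$ the sum $\sum_xG(x)^2$ converges and the speed is $T$. The natural tilt then varies on the lattice scale, so the errors in (\ref{laplace}) are no longer negligible and our argument does not identify the rate. We also leave open the model started in equilibrium. There we expect the same rate for $d=4$, and an additional cost functional for the initial profile for $d=3$.

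\vglue.8cm
\noindent{\large\bf References}

\medskip
{\parindent0pt\parskip5pt
Arratia, R. (1981) Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$, {\it Ann. Probab.} 9, 909-936.

Ben-Naim, E., Frachebourg, L. and Krapivsky, P.L. (1996) Coarsening and persistence in the voter model, {\it Phys. Rev. E} 53, 3078-3087.

van den Berg, J. and Kesten, H. (2002) Randomly coalescing random walk in dimension $\ge3$, in ``In and Out of Equilibrium'', {\it Progr. Probab.} 51, 1-45, Birkh\"auser.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2007) Occupation time fluctuations of an infinite-variance branching system in large dimensions, {\it Bernoulli} 13, 20-39; arXiv:math/0511745.

Bramson, M., Cox, J.T. and Griffeath, D. (1988) Occupation time large deviations of the voter model, {\it Probab. Th. Rel. Fields} 77, 401-413.

Chang, C.-C., Landim, C. and Lee, T.-Y. (2004) Occupation time large deviations of two-dimensional symmetric simple exclusion process, {\it Ann. Probab.} 32, 661-691.

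Cox, J.T., Durrett, R. and Perkins, E.A. (2013) Voter model perturbations and reaction diffusion equations, {\it Ast\'erisque} 349.

Cox, J.T. and Griffeath, D. (1983) Occupation time limit theorems for the voter model, {\it Ann. Probab.} 11, 876-893.

Deuschel, J.-D. and Rosen, J. (1998) Occupation time large deviations for critical branching Brownian motion, super-Brownian motion and related processes, {\it Ann. Probab.} 26, 602-643.

Feng, J. and Kurtz, T.G. (2006) Large Deviations for Stochastic Processes, Amer. Math. Soc.

Hardy, G.H., Littlewood, J.E. and P\'olya, G. (1952) Inequalities, Second Edition, Cambridge Univ. Press.

Harris, T.E. (1977) A correlation inequality for Markov processes in partially ordered state spaces, {\it Ann. Probab.} 5, 451-454.

Howard, M. and Godr\`eche, C. (1998) Persistence in the voter model: continuum reaction-diffusion approach, {\it J. Phys. A} 31, L209-L215.

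Iscoe, I. and Lee, T.-Y. (1993) Large deviations for occupation times of measure-valued branching Brownian motions, {\it Stochastics Stochastics Rep.} 45, 177-209.

Kipnis, C., Olla, S. and Varadhan, S.R.S. (1989) Hydrodynamics and large deviation for simple exclusion processes, {\it Comm. Pure Appl. Math.} 42, 115-137.

Landim, C. (1992) Occupation time large deviations for the symmetric simple exclusion process, {\it Ann. Probab.} 20, 206-231.

Lawler, G.F. and Limic, V. (2010) Random Walk: A Modern Introduction, Cambridge Univ. Press.

Liggett, T.M. (1985) Interacting Particle Systems, Springer.

Maillard, G. and Mountford, T. (2009) Large deviations for voter model occupation times in two dimensions, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 577-588.

Mueller, C. and Tribe, R. (1995) Stochastic p.d.e.'s arising from the long range contact and long range voter processes, {\it Probab. Th. Rel. Fields} 102, 519-545.

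Presutti, E. and Spohn, H. (1983) Hydrodynamics of the voter model, {\it Ann. Probab.} 11, 867-875.
\par}

\end{document}
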